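\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[colorlinks=true]{hyperref}
\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Problem,sibling=theorem]{problem}
\newcommand{\qu}{\textsc{Query}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\val}{val}

\title{Tight distance query reconstruction for scale-free networks\\ and graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
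\maketitle

\begin{abstract}
How many shortest path distances must be queried to learn a hidden connected graph on $n$ vertices whose degrees follow a power law with exponent $\tau$? Bastide and Groenland posed this problem, noting that no $o(n^2)$ algorithm was known. We show that the worst-case answer is $\Theta(n^{1+2/\tau})$ for every $2<\tau<4$.

This follows from two results about arbitrary degree sequences. Let $\kappa$ be the sum of the $h$ largest degrees, where $h$ is the largest integer such that $h$ vertices have degree at least $h$. Firstly, we give a randomised algorithm that reconstructs every connected graph using $O(n\kappa+n^{3/2}\sqrt{\log n})$ queries in expectation. Secondly, we prove a lower bound of $\Omega(n\min\{n,\kappa\})$ for every sequence of degree bounds whose entries are at least $3$. In particular, the query complexity for maximum degree $\Delta\geq(n\log n)^{1/4}$ is $\Theta(\min\{n^2,n\Delta^2\})$. The previous bound of $\widetilde O(\Delta^3n^{3/2})$ is trivial throughout this range.

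We also show that some restriction on the range is necessary: for large $\tau$, at least $n^{1+(3-\varepsilon)/\tau}$ queries are needed.
\end{abstract}

\section{Introduction}

In the distance query model, an algorithm is given the vertex set $V$ of a hidden connected graph $G=(V,E)$ on $n$ vertices. It may adaptively ask an oracle for the distance between two vertices, and it has to output $E$. The problem is motivated by the discovery of network topologies \cite{beerliova,MZ}. The \emph{query complexity} of a class of graphs is the least worst-case expected number of queries of a randomised algorithm that is always correct on the class.

With no assumption on the degrees, $\Omega(n^2)$ queries are needed even for trees \cite{RS}. Most work therefore assumes a small maximum degree $\Delta$. Kannan, Mathieu and Zhou \cite{MZ,KMZ} gave an algorithm using $O(\Delta^3n^{3/2}\log^2n\log\log n)$ queries, and Buraczewski and Gawrychowski \cite{BuGa} recently gave one using $n^{4/3}(\Delta\log n)^{O(\log\log n)}$ queries. The first bound is trivial for $\Delta\geq n^{1/6}$, and the second is trivial when $\Delta$ is any fixed power of $n$. Tight bounds are known for tree-like classes. Bastide and Groenland \cite{BG} proved that trees need $\Theta(\Delta n\log_\Delta n)$ queries for a wide range of $\Delta$, and that bounded degree graphs without long induced cycles need $\Theta(n\log n)$. See \cite{BG2,KN} for bounded treelength.

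The networks that motivate the model do not have small maximum degree. They are usually modelled as \emph{scale-free} \cite{BA}: the fraction of vertices of degree $j$ decays like $j^{-\tau}$, with $\tau$ typically between $2$ and $3$. The maximum degree is then of order $n^{1/(\tau-1)}\geq\sqrt n$. Bastide and Groenland \cite[Section 5]{BG} asked for the query complexity of such networks, and pointed out that no subquadratic algorithm was known.

We use a deterministic definition, in the spirit of the power law bounded networks of Brach, Cygan, {\L}\k{a}cki and Sankowski \cite{BCLS}. Let $\cS(n,\tau,C)$ be the class of connected $n$-vertex graphs in which, for every $j\geq1$, at most $Cnj^{1-\tau}$ vertices have degree at least $j$. We regard $\tau$ and $C$ as constants and assume $C\geq3^{\tau-1}$, so that vertices of degree at most $3$ are unrestricted.

\begin{theorem}\label{thm:scalefree}
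For $2<\tau<4$, the query complexity of $\cS(n,\tau,C)$ is $\Theta(n^{1+2/\tau})$. For $\tau\geq4$, it is $\Omega(n^{1+2/\tau})$ and $O(n^{3/2}\sqrt{\log n})$.
\end{theorem}

For example, the answer is $\Theta(n^{5/3})$ when $\tau=3$. Theorem~\ref{thm:scalefree} is a special case of a result on degree sequences. For a sequence of positive integers $\bD=(\Delta_1\geq\dots\geq\Delta_n)$, define
\[
h(\bD)=\max\{i:\Delta_i\geq i\}\qquad\text{and}\qquad\kappa(\bD)=\Delta_1+\dots+\Delta_{h(\bD)}.
\]
For a graph $G$, we define $h(G)$ and $\kappa(G)$ using its degree sequence. The number $h(G)$ is known as the $h$-index of $G$ \cite{ES}. Let $\cG(\bD)$ be the class of connected $n$-vertex graphs whose $i$th largest degree is at most $\Delta_i$ for all $i$.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
Let $n\geq16$ and $n-1\geq\Delta_1\geq\dots\geq\Delta_n\geq3$. Any randomised algorithm that reconstructs each graph in $\cG(\bD)$ with probability at least $2/3$ makes at least $10^{-5}\,n\min\{n,\kappa(\bD)\}$ queries in expectation on some graph in $\cG(\bD)$.
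\end{restatable}

Our main contribution is a matching algorithm. It runs in polynomial time and needs no information about the degrees.

\begin{restatable}{theorem}{upperthm}\label{thm:upper}
There is a randomised algorithm that always outputs the hidden connected graph $G$ and makes $O\big(n\kappa(G)+n^{3/2}\sqrt{\log n}\big)$ queries in expectation.
\end{restatable}

Since $\kappa(G)\leq\kappa(\bD)$ for all $G\in\cG(\bD)$, the two theorems give the following.

\begin{corollary}\label{cor:main}
Let $n-1\geq\Delta_1\geq\dots\geq\Delta_n\geq3$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\kappa(\bD)\geq\sqrt{n\log n}$, then the query complexity of $\cG(\bD)$ is $\Theta(n\min\{n,\kappa(\bD)\})$.
\item The query complexity of $\cG(\bD)$ is $o(n^2)$ if and only if $\kappa(\bD)=o(n)$.
\item For $\Delta\geq(n\log n)^{1/4}$, the query complexity of the connected graphs of maximum degree at most $\Delta$ is $\Theta(\min\{n^2,n\Delta^2\})$.
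\end{enumerate}
\end{corollary}

For polylogarithmic $\Delta$, the bound of \cite{BuGa} remains better than ours. It is tempting to guess that the term $n^{3/2}\sqrt{\log n}$ can be replaced by $n^{1+o(1)}$, which would make $1+2/\tau$ the correct exponent for every $\tau$. This is false.

\begin{restatable}{theorem}{cubicthm}\label{thm:cubic}
For every $\varepsilon>0$ there are $\tau_0$ and $\alpha_0>0$ with the following properties. For $\tau\geq\tau_0$, the query complexity of $\cS(n,\tau,C)$ is $\Omega(n^{1+(3-\varepsilon)/\tau})$. For fixed $0<\alpha\leq\alpha_0$ and $\Delta=\lfloor n^\alpha\rfloor$, the query complexity of the connected graphs of maximum degree at most $\Delta$ is $\Omega(n\Delta^{3-\varepsilon})$.
\end{restatable}

We do not determine the exact exponent for $\tau>4$.

\paragraph{Earlier algorithms and the new idea}
We start from the approach of Mathieu and Zhou \cite{MZ}, which uses the centre selection of Thorup and Zwick \cite{TZ}. One finds a set of centres such that every vertex $z$ has a small \emph{cluster}, the set of vertices that are strictly closer to $z$ than to any centre. Every edge far enough from the centres lies in the cluster of a vertex at distance two from a centre. Computing all these clusters is expensive, because each centre may have $\Delta^2$ second neighbours and the cells around the centres may overlap heavily.

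We instead remove one cell at a time. Before removing a cell, we move its centre to a neighbour for as long as this doubles a \emph{score}, which is roughly the size of the cell divided by the degree of its centre. At a local optimum, the neighbouring cells cannot be much larger than the current one. Exploring two steps from the centre then costs only $O(\kappa)$ queries per removed vertex. The division by the degree is what gives $\kappa$ instead of $\Delta^2$. Buraczewski and Gawrychowski \cite{BuGa} also control overlap by passing from centres to their neighbours, though with a different, random procedure.

\paragraph{How the lower bounds work}
We fix a graph, add one random edge, and show that each query is unlikely to notice it. This is the set cover view of verification from \cite{KMZ}. Krivelevich and Zhukovskii \cite{KZ} used it for dense random graphs, and their result already gives $\Omega(n\Delta^2/\log n)$ when $\Delta$ is of order $(n\log n)^{1/d}$ for a fixed integer $d\geq3$. For Theorem~\ref{thm:lower}, we hang $\Theta(\min\{n,\kappa\})$ trees from a clique. The trees branch more slowly near their leaves, which avoids the loss of a logarithmic factor. For Theorem~\ref{thm:cubic}, we replace the clique by nested Hamming graphs and an incidence structure over a finite field.

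\paragraph{Other settings}
The same tight bounds hold for verification and for the shortest path oracle. We also show that a polynomial overhead is unavoidable for random scale-free networks: for $2<\tau<3$, a typical Chung--Lu graph needs $\Omega(n^{4-\tau})$ queries.

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} contains the algorithm, and Section~\ref{sec:lb} contains the lower bounds and their extensions. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, and $\log$ denotes the binary logarithm. We write $d(u,v)$ for distance, $N(x)$ for the set of neighbours of $x$, and $N^{\leq2}[x]$ for the set of vertices at distance at most two from $x$. In a \emph{binary tree}, every vertex has at most two children.

\paragraph{Queries}
We write $\qu(X,Y)$ for the $|X||Y|$ queries between the sets $X$ and $Y$. To \emph{scan} a vertex $x$ is to perform $\qu(\{x\},V)$. Answers are stored and never requested again, so no algorithm makes more than $n^2$ queries.

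\paragraph{Degree sequences}
With $h=h(\bD)$, we have $h^2\leq\kappa(\bD)$ and $\Delta_i\leq h$ for all $i>h$. A constant sequence with value $\Delta\leq n$ has $\kappa=\Delta^2$.

\begin{lemma}\label{lem:powerlaw}
Let $\tau>2$, $C\geq3^{\tau-1}$ and $n\geq4$, and set $\Delta_i=\min\{n-1,\lfloor(Cn/i)^{1/(\tau-1)}\rfloor\}$. Then $\cS(n,\tau,C)=\cG(\bD)$, $\Delta_n\geq3$ and $\kappa(\bD)=\Theta(n^{2/\tau})$.
\end{lemma}
\begin{proof}
The $i$th largest degree is at least $j$ exactly when at least $i$ vertices have degree at least $j$. Both classes are therefore defined by the condition that this happens only if $ij^{\tau-1}\leq Cn$. The bound $\Delta_n\geq3$ is immediate. For large $n$ we have $h=\lfloor(Cn)^{1/\tau}\rfloor$, and
\[
h^2\leq\kappa(\bD)\leq(Cn)^{\frac1{\tau-1}}\sum_{i\leq h}i^{-\frac1{\tau-1}}=O\big(n^{\frac1{\tau-1}}h^{\frac{\tau-2}{\tau-1}}\big)=O(n^{2/\tau}).\qedhere
\]
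\end{proof}

Theorem~\ref{thm:scalefree} follows from Lemma~\ref{lem:powerlaw} and Theorems~\ref{thm:lower} and~\ref{thm:upper}, since $2/\tau>1/2$ exactly when $\tau<4$.

\section{Optimal algorithm for graphs with large degrees}\label{sec:alg}

The algorithm guesses an upper bound $K$ on $\kappa(G)$. It first selects centres at random, and then runs a deterministic procedure which either finds all edges or reports that $K$ is too small.

\subsection{Selecting centres}

For a non-empty set $A\subseteq V$, let $r(v)=\min_{a\in A}d(v,a)$. The \emph{cluster} of $y\in V$ is $C(y)=\{v\in V:d(v,y)<r(v)\}$. Clusters can only shrink when $A$ grows.

The following lemma uses the method of Thorup and Zwick \cite{TZ}, as adapted to distance queries by Mathieu and Zhou \cite{MZ}. We include the proof to obtain the form we need. It makes no assumption on the degrees.

\begin{lemma}\label{lem:centres}
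Let $1\leq K\leq n$. With $O((n^2/K)\log n)$ queries in expectation, one can find and scan a non-empty set $A$ of size $O((n/K)\log n)$ such that, with probability $1-O(n^{-3})$, every cluster has size at most $K$.
\end{lemma}
\begin{proof}
Let $s=\lceil16n/K\rceil$ and $t=\lceil100(n/K)\ln n\rceil$. Start with $A=\emptyset$ and $W=V$. Repeat the following $\lceil4\log n\rceil$ times, stopping early if $W$ becomes empty. All samples are uniform and independent.
\begin{enumerate}[nosep]
\item Sample $s$ vertices from $W$, add them to $A$ and scan them.
\item For each $y\in W$, sample $t$ vertices from $V$ and query their distances to $y$. Keep $y$ in $W$ only if at least $tK/(2n)$ of the samples lie in $C(y)$.
\end{enumerate}
By the Chernoff bound, the second step discards a given $y$ with $|C(y)|>K$ with probability at most $n^{-8}$. It keeps a given $y$ with $|C(y)|<K/4$ with probability at most $n^{-8}$.

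Fix $v\in V$ and order $W$ by distance from $v$. After the first step, the cluster of the $j$th vertex contains $v$ only if none of the first $j$ vertices was sampled. So the expected number of $y\in W$ with $v\in C(y)$ is at most $\sum_{j=1}^{|W|}(1-j/|W|)^s\leq|W|/s$. Summing over $v$, the expected number of $y\in W$ with $|C(y)|\geq K/4$ is at most $4n|W|/(sK)\leq|W|/4$.

Each repetition therefore at least halves the expected size of $W$. The expected number of queries is $O(ns\log n+nt)$, and $W$ is empty at the end with probability at least $1-n^{-3}$. A union bound shows that, with probability $1-O(n^{-3})$, no vertex was discarded while its cluster had size greater than $K$.
\end{proof}

\subsection{Removing cells at locally optimal centres}

\begin{proposition}\label{prop:peel}
Let $\sqrt{n\log n}\leq K\leq n$, and let $A$ be a non-empty set of $O((n/K)\log n)$ scanned vertices. There is a deterministic procedure that either outputs $E$ or aborts. It does not abort if $K\geq\kappa(G)$. If every cluster has size at most $K$, then it makes $O(nK)$ queries.
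\end{proposition}

\begin{proof}
Let $k=\sqrt K$ and $\theta=1+n/k^3$. We call a vertex a \emph{hub} if its degree exceeds $k$, and we define the \emph{weight} of $y$ as $w(y)=\max\{k,\deg(y)\}$.

\medskip\noindent\textbf{Hubs.}
The procedure maintains a set $H$ of known hubs, initially empty. To \emph{register} a hub $y\notin H$ whose neighbourhood is known, we add $y$ to $H$. If the degrees of the vertices in $H$ now sum to more than $K$, we abort. Otherwise we scan all neighbours of $y$. These scans cost at most $nK$ queries in total.

If $K\geq\kappa(G)$, then $k\geq h(G)$, so every hub is among the $h(G)$ vertices of largest degree. The degrees of all hubs then sum to at most $\kappa(G)\leq K$, and the procedure does not abort.

\medskip\noindent\textbf{Passes.}
We make two passes, one for each parity $\pi\in\{0,1\}$. In the pass for $\pi$, let $\rho(v)$ be the element of $\{r(v)-1,r(v)\}$ that has parity $\pi$. These values are known because $A$ has been scanned. We maintain a set $U$, equal to $V$ at the start of the pass. For $y\in V$ and an integer $j$, define
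\[
D_j(y)=\{v\in U:d(v,y)\leq\rho(v)+j\},
\]
always with respect to the current $U$. The set $D_0(y)$ is the \emph{cell} of $y$, and the \emph{score} of $y$ is
\[
s(y)=\theta+\frac{|D_0(y)|}{w(y)}.
\]
We use three properties. The first holds because $\rho\leq r$, the second is the triangle inequality, and the third follows by taking the first edge of a shortest path.
\begin{enumerate}[label=(D\arabic*),nosep]
\item $D_{-1}(y)\subseteq C(y)$.
\item If $xy\in E$, then $D_j(y)\subseteq D_{j+1}(x)$.
\item $D_{j+1}(x)\subseteq\{x\}\cup\bigcup_{y\in N(x)}D_j(y)$.
\end{enumerate}

While some $a\in A$ has $D_0(a)\neq\emptyset$, we set $x=a$ and perform the following \emph{round}.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \emph{Explore $x$.} Scan $x$, and register it if it is a new hub. Then perform
\[
\qu\big(N(x),\,N^{\leq2}[x]\cup D_1(x)\big).
\]
By (D2), this reveals $N(y)$, $D_0(y)$ and $s(y)$ for every $y\in N(x)$. Register all new hubs in $N(x)$.
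\item If some $y\in N(x)$ has $s(y)>2s(x)$, replace $x$ by a neighbour of maximum score and return to Step 1.
\item For each $y\in N(x)$, perform $\qu(N(y),D_0(y))$. By (D2), this reveals $D_{-1}(z)$ for every $z\in N(y)$.
\item For each $u\in D_0(x)$ with $d(u,x)\geq2$, choose $y\in N(x)$ and $z\in N(y)$ with $d(u,z)=d(u,x)-2$, and perform $\qu(\{u\},D_{-1}(z))$. Then remove $D_0(x)$ from $U$.
\end{enumerate}
The choice in Step 4 needs no further queries. Indeed, $u\in D_1(x)$, so Step 1 identifies $y\in N(x)$ with $d(u,y)=d(u,x)-1$. Then $u\in D_0(y)$, so Step 3 identifies $z$.

After both passes, we output all queried pairs whose answer was $1$.

\begin{claim}
The procedure terminates, and if it does not abort then every edge has been queried.
\end{claim}
\begin{proof}
The score doubles at each move in Step 2, so each round ends. If a round makes no move, it removes the non-empty set $D_0(a)$. Otherwise its final centre has score greater than $2\theta$, and so has a non-empty cell. Hence each pass ends. At that point $U$ contains no vertex $u$ with $\rho(u)=r(u)$, since such a vertex would lie in the cell of its nearest vertex of $A$.

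Let $uv$ be an edge with $r(u)\leq r(v)$. Since $r(v)\leq r(u)+1$, the pass with $\pi\equiv r(u)\pmod2$ has $\rho(u)=\rho(v)=r(u)$, and it removes $u$. Consider the first round of this pass that removes an endpoint of the edge. From now on we only use $\rho(u)=\rho(v)$, so by symmetry we may assume that $u\in D_0(x)$ and $v\in U$, where $x$ is the final centre of the round.

If $d(u,x)\leq1$, then $uv$ was queried in Step 1. Otherwise, the vertex $z$ chosen for $u$ satisfies
\[
d(v,z)\leq1+d(u,z)=d(u,x)-1\leq\rho(u)-1=\rho(v)-1.
\]
So $v\in D_{-1}(z)$, and $uv$ was queried in Step 4.
\end{proof}

We now assume that all clusters have size at most $K$ and count the queries of one pass, not including the scans made when registering hubs. We first consider completed rounds. The \emph{value} of a round with final centre $x$ is
\[
\val=w(x)s(x)=|D_0(x)|+\theta w(x),
\]
evaluated just before $D_0(x)$ is removed.

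\begin{claim}\label{cl:value}
The values of the completed rounds of a pass sum to $O(n)$.
\end{claim}
\begin{proof}
The removed cells are disjoint, so the terms $|D_0(x)|$ sum to at most $n$. If a round makes a move, then $s(x)>2\theta$, that is, $\theta w(x)<|D_0(x)|$. If it makes no move, then $x\in A$, and $D_0(x)$ is empty for the rest of the pass. The final centres of the rounds without a move are therefore distinct vertices of $A$, and the hubs among them have been registered. So their weights sum to at most $k|A|+K$.

Since $K\geq\sqrt{n\log n}$, we have $|A|=O(K)$ and $k|A|=O(n\log n/k)=O(n)$. Hence
\[
\theta(k|A|+K)=k|A|+K+\frac{n|A|}{K}+\frac nk=O(n).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:round}
A completed round makes $O(K\cdot\val)$ queries.
\end{claim}
\begin{proof}
Let $x_0,\dots,x_\ell=x$ be the successive centres and let $\sigma=s(x)$, so that $k\sigma\leq\val$. Scores are at least $\theta$ and double at each move, so
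\begin{equation}\label{eq:moves}
\ell+1\leq2^\ell\leq\frac\sigma\theta\leq\frac{\val}{k\theta}.
\end{equation}
Since $k\theta\geq n/K$, scanning the centres costs at most $n(\ell+1)\leq K\cdot\val$ queries.

If $x_i$ is a hub, then its neighbours were scanned when it was registered, and the rest of its exploration is free. Suppose that $x_i$ is not a hub. It has at most $k$ neighbours, and the hubs among them are in $H$ by the end of its exploration. Thus
\begin{equation}\label{eq:weights}
\sum_{y\in N(x_i)}w(y)\leq k^2+K=2K.
\end{equation}
This gives $|N^{\leq2}[x_i]|\leq3K$. By \eqref{eq:moves} and $\theta\geq1$, the queries between $N(x_i)$ and $N^{\leq2}[x_i]$ cost at most $3kK(\ell+1)\leq3K\cdot\val$ over all such $i$.

Let $s_i^*$ be the maximum score of a neighbour of $x_i$. By (D3), \eqref{eq:weights} and $s_i^*\geq1$,
\[
|D_1(x_i)|\leq1+\sum_{y\in N(x_i)}w(y)s(y)\leq3Ks_i^*.
\]
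We have $s_i^*=s(x_{i+1})$ for $i<\ell$ and $s_\ell^*\leq2\sigma$, so $\sum_is_i^*\leq4\sigma$. The queries between $N(x_i)$ and $D_1(x_i)$ therefore cost at most $12kK\sigma\leq12K\cdot\val$ over all such $i$.

In Step 3, a hub $y\in N(x)$ costs nothing, as its neighbours have been scanned. Any other $y\in N(x)$ has $w(y)=k$ and $s(y)\leq2\sigma$, so it costs at most $k|D_0(y)|\leq2K\sigma$. There are at most $w(x)$ neighbours, so Step 3 costs at most $2K\cdot\val$.

Finally, (D1) shows that Step 4 costs at most $K|D_0(x)|\leq K\cdot\val$.
\end{proof}

By Claims~\ref{cl:value} and~\ref{cl:round}, the completed rounds cost $O(nK)$ in total. Suppose that a round aborts while exploring $x_\ell$. That exploration costs at most $(k+1)n$ queries. The estimates of Claim~\ref{cl:round} apply to the earlier explorations of this round, with $\val$ replaced by $ks(x_\ell)\leq k\theta+n=O(n)$. So the aborted round also costs $O(nK)$.
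\end{proof}

\upperthm*
\begin{proof}
Start with $K=K_0=\lceil\sqrt{n\log n}\rceil$. If $K\geq n$, query all pairs. Otherwise, apply Lemma~\ref{lem:centres} and then Proposition~\ref{prop:peel}. If the procedure aborts, double $K$ and repeat.

The output is always correct, and the last value of $K$ is at most $K^*=\max\{K_0,2\kappa(G)\}$. Since $(n^2/K)\log n\leq nK$, the calls to Lemma~\ref{lem:centres} cost $O(nK^*)$ queries in expectation. With probability $1-O(n^{-3}\log n)$, each of these calls produces clusters of size at most the current $K$. In that case the calls to Proposition~\ref{prop:peel} cost $O(nK^*)$ in total. In the remaining case they cost at most $n^2$, which adds $o(1)$ to the expectation.
\end{proof}

\section{Lower bounds for randomised reconstruction}\label{sec:lb}

A query $\{x,y\}$ \emph{detects} a non-edge $uv$ of a connected graph $G$ if adding $uv$ changes the distance between $x$ and $y$. This means that, after possibly exchanging $x$ and $y$,
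\begin{equation}\label{eq:detect}
d(x,u)+1+d(v,y)<d(x,y),
\end{equation}
where distances are measured in $G$. By the triangle inequality, \eqref{eq:detect} implies
\begin{equation}\label{eq:gap}
d(x,u)\leq d(x,v)-2\qquad\text{and}\qquad d(y,v)\leq d(y,u)-2.
\end{equation}

\begin{lemma}\label{lem:hidden}
Let $f$ be a random non-edge of $G$, and suppose that each fixed query detects $f$ with probability at most $\beta$. Any algorithm that is correct with probability at least $2/3$ on $G$ and on each possible $G+f$ makes at least $1/(3\beta)$ queries in expectation on $G$.
\end{lemma}
\begin{proof}
Run the algorithm on $G$ and on $G+f$ with the same random bits, and let $Q$ be the number of queries made on $G$. The runs coincide unless one of these queries detects $f$. So on input $G+f$, the algorithm outputs $G$ with probability at least $2/3-\beta\,\mathbb E[Q]$. This probability is at most $1/3$.
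\end{proof}

\subsection{Matching lower bound for every degree sequence}

\lowerthm*
\begin{proof}
Write $h=h(\bD)\geq3$, $\kappa=\kappa(\bD)$ and $\kappa'=\min\{n,\kappa\}$. Let $q=\lceil h/2\rceil\leq n/2$ and $b=\max\{2,\lfloor\kappa'/16\rfloor\}$.

Start with a clique on vertices $c_1,\dots,c_q$. The vertex $c_i$ can receive $\Delta_i-q+1\geq\Delta_i/2$ further edges before its degree exceeds $\Delta_i$. In total, the clique can receive at least $\max\{4,\kappa/4\}\geq b+1$ further edges.

Let $T_m$ be the complete binary tree of depth $2m$ in which each edge in the lowest $m$ levels has been subdivided once. It has $4^m$ leaves, all at depth $3m$, and fewer than $4^{m+1}$ vertices. Let $m\geq0$ be the largest integer with $b\,4^{m+1}\leq n/2$. It exists because $8b\leq n$, and it satisfies $4^m>n/(32b)$.

Take $b$ copies of $T_m$, and join the root of each to the clique by one edge. Put any remaining vertices on a path, and join one end of it to the clique. We choose these edges so that $\deg(c_i)\leq\Delta_i$ for all $i$, and call the resulting graph $G$.

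Let $f=uv$ be a uniformly random pair of leaves from two different copies of $T_m$. All vertices outside the clique have degree at most $3$ in both $G$ and $G+f$, so both graphs belong to $\cG(\bD)$.

\begin{claim}
Each query detects at most $8\cdot4^m$ of the possible pairs $uv$.
\end{claim}
\begin{proof}
Suppose that \eqref{eq:detect} holds. If $x$ lies in neither the tree of $u$ nor the tree of $v$, then $|d(x,u)-d(x,v)|\leq1$, since the two trees are attached to equal or adjacent vertices. If $x$ lies in the tree of $v$, then $d(x,v)<d(x,u)$. Both contradict \eqref{eq:gap}. So $x$ lies in the tree of $u$, and likewise $y$ lies in the tree of $v$.

Let $\dep$ denote depth within a tree. Let $i$ be the depth of the lowest common ancestor of $x$ and $u$, and let $j$ be that of $y$ and $v$. Then
\[
d(x,u)=\dep(x)+3m-2i,\quad d(y,v)=\dep(y)+3m-2j,\quad d(x,y)\leq\dep(x)+\dep(y)+3.
\]
Now \eqref{eq:detect} gives $i+j\geq3m$. So for some $0\leq i\leq3m$, the leaf $u$ descends from the ancestor of $x$ at depth $i$, and $v$ descends from the ancestor of $y$ at depth $3m-i$.

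A vertex at depth $i$ has at most $4^m2^{-g(i)}$ leaves among its descendants, where $g(i)=i$ for $i\leq m$ and $g(i)=(m+i)/2$ for $i\geq m$. The sum $g(i)+g(3m-i)$ equals $2m+i/2$ for $i\leq m$, equals $5m/2$ for $m<i<2m$, and is invariant under $i\mapsto3m-i$. The number of detected pairs is therefore at most
\[
\sum_{i=0}^{3m}16^m2^{-g(i)-g(3m-i)}\leq4^m\Big(2\sum_{i\geq0}2^{-i/2}+m2^{-m/2}\Big)<8\cdot4^m.\qedhere
\]
\end{proof}

There are $\binom b216^m$ possible pairs, and $b\geq\kappa'/32$. So each query detects $f$ with probability at most
\[
\frac{8\cdot4^m}{\binom b216^m}\leq\frac{32}{b^24^m}\leq\frac{2^{10}}{bn}\leq\frac{2^{15}}{n\kappa'}.
\]
The result follows from Lemma~\ref{lem:hidden}, as $3\cdot2^{15}<10^5$.
\end{proof}

The path in this proof can be replaced by any connected graph that is joined to the clique by a single edge. In the scale-free setting it has at least $n/2-o(n)$ vertices, and these can be given a power law degree distribution of their own. So, with suitable constants, the lower bound also holds when the tail of the degree distribution must follow the power law from below as well as from above.

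\subsection{Stronger lower bound for lighter tails}

Theorem~\ref{thm:cubic} will follow from the next proposition. In this subsection, implicit constants may depend on $e$.

\begin{proposition}\label{prop:cubic}
For every integer $e\geq1$ there is $c>0$ with the following property. Let $m$ be a sufficiently large power of two and let $n\geq m^c$. There is a connected $n$-vertex graph $G$ of maximum degree at most $6m^e$, with at most $m^c$ vertices of degree greater than $3$, and a random non-edge $f$ between two vertices of degree one, such that each query detects $f$ with probability $O(m^{2-3e}\log n/n)$.
\end{proposition}

We first build a small graph $G_0$ with a random pair of terminals that almost no vertex can separate in the sense of \eqref{eq:gap}. We then attach many copies of each terminal.

\paragraph{Points and boxes}
Let $q=m^e$, $t=3e$ and $\ell=t-2$. Identify $\Sigma=\{1,\dots,q\}^3$ with the vector space $\mathbb F_m^t$ by an arbitrary bijection. A \emph{point} is a word $p\in\Sigma^\ell$. A \emph{box} is a set
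\[
(p_1+\lambda)\times\dots\times(p_\ell+\lambda),
\]
where $p$ is a point and $\lambda$ is a one-dimensional subspace of $\mathbb F_m^t$. We call $p_i+\lambda$ the $i$th \emph{line} of the box. Each box has $m^\ell$ points, and each point lies in exactly $\nu=(m^t-1)/(m-1)\geq m^{t-1}$ boxes. Two distinct boxes share at most one point. A \emph{flag} is a pair $(p,B)$ consisting of a box $B$ and a point $p\in B$.

\paragraph{The core}
Let $J$ be the graph on $\{0,\dots,q\}^3$ in which two triples are adjacent when they differ in exactly one coordinate. It is $3q$-regular and has diameter $3$. Its \emph{root} is $(0,0,0)$, which is at distance exactly $3$ from each element of $\Sigma$.

Take a copy $J_\omega$ of $J$ for every word $\omega$ over $\Sigma$ of length less than $\ell$. For $a\in\Sigma$, give the name $\omega a$ to the vertex $a$ of $J_\omega$. If the word $\omega a$ has length less than $\ell$, identify this vertex with the root of $J_{\omega a}$. The root of the copy indexed by the empty word is the \emph{top}.

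Each point $p$ is now a vertex. Attach to it a binary tree $F_p$ with root $p$ and with $\nu$ leaves, all at depth $\lceil\log\nu\rceil$. Identify these leaves with the flags $(p,B)$. The resulting graph is the \emph{core}, and it has diameter $O(\log m)$.

\paragraph{Terminals}
Add a terminal $z_p$ for each point and a terminal $z_B$ for each box. The flags of $z_p$ are those with first entry $p$, and the flags of $z_B$ are those with second entry $B$. Join each terminal $z$ to its flags by a \emph{spider}: a binary tree rooted at $z$ whose leaves are these flags and whose other vertices are new. These other vertices, including $z$, form the \emph{interior} of the spider.

All leaves have depth $\Lambda$ in the spider of a box, and depth $\Lambda-1$ in the spider of a point. We take $\Lambda=O(\log m)$ large enough that each leaf can be placed at the end of an unbranched path whose length is at least the diameter of the core. Call the resulting graph $G_0$.

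\begin{lemma}\label{lem:terminals}
Let $x\in V(G_0)$ and $\eta=(\ell+1)m^{2-t}$.
\begin{enumerate}[label=(\alph*),nosep]
\item For a fixed point $p$ and a uniformly random box $B\ni p$, we have $d(x,z_B)\leq d(x,z_p)-2$ with probability at most $\eta$.
\item For a fixed box $B$ and a uniformly random point $p\in B$, we have $d(x,z_p)\leq d(x,z_B)-2$ with probability at most $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=\{x\}$ if $x$ is in the core. Otherwise, let $X$ be the set of flags of the spider whose interior contains $x$. A path through a spider between two of its flags is longer than the diameter of the core. So a shortest path from $x$ to a vertex of the core first reaches the core in $X$, and then stays in the core.

For each terminal $z$, the distance $d(x,z)$ is at most the depth of its spider plus the distance from $x$ to its nearest flag. Equality holds unless $x$ is in the interior of that spider.

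(a) Call a non-empty word $\omega$ \emph{occupied} if $X$ contains the vertex $\omega$, or a vertex that $\omega$ separates from the top within the core. For each $i\leq\ell$, there are at most $m$ symbols $a$ for which $p_1\cdots p_{i-1}a$ is occupied. Indeed, if $X$ is the set of flags of a box, then these symbols lie on its $i$th line. In all other cases there is at most one such symbol.

A given symbol $a\neq p_i$ lies on the $i$th line of $B$ with probability $1/\nu$. So with probability at least $1-(\ell m+1)/\nu\geq1-\eta$, both of the following hold:
\begin{itemize}[nosep]
\item $x$ is not in the interior of the spider of $z_B$;
\item for all $i$ and all $a\neq p_i$ on the $i$th line of $B$, the word $p_1\cdots p_{i-1}a$ is not occupied.
\end{itemize}
Assume this, and let $(p',B)$ be a flag of $z_B$ nearest to $x$. We claim that
\begin{equation}\label{eq:flags}
d\big(x,(p,B)\big)\leq d\big(x,(p',B)\big)+2.
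\end{equation}
This is clear if $p'=p$. Otherwise, let $i$ be the first index with $p'_i\neq p_i$, and let $\omega=p_1\cdots p_{i-1}$. Since $\omega p'_i$ is not occupied, a shortest path from $x$ to $(p',B)$ arrives at $\omega p'_i$ along an edge of $J_\omega$. The previous vertex on this path is within distance $3$ of $\omega p_i$. Moreover, the distance from $\omega p_i$ to $(p,B)$ and the distance from $\omega p'_i$ to $(p',B)$ both equal $3(\ell-i)+\lceil\log\nu\rceil$. This proves \eqref{eq:flags}. Hence
\[
d(x,z_p)\leq\Lambda-1+d\big(x,(p,B)\big)\leq\Lambda+1+d\big(x,(p',B)\big)=d(x,z_B)+1.
\]

(b) If $x$ is in the interior of the spider of $z_B$, then $d(x,z_B)\leq\Lambda\leq d(x,z_p)+1$ for all $p$, and we are done. Otherwise $X$ meets $F_p$ for at most one $p\in B$, because any other box shares at most one point with $B$. This point is chosen with probability $m^{-\ell}\leq\eta$.

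For every other $p\in B$, the vertex $x$ is not in the spider of $z_p$, and all leaves of $F_p$ are at the same distance from $x$. Hence $d(x,z_p)=\Lambda-1+d(x,(p,B))\geq d(x,z_B)-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Choose $c$ such that $|V(G_0)|\leq m^{c/2}$ for all large $m$. Let $R_0=\lceil\log n\rceil+1$ and $R_1=2R_0+\operatorname{diam}(G_0)=O(\log n)$.

For a terminal $z$, let $N_z\leq\sqrt n$ be the number of terminals of its type (point or box), and let $n_z=\lfloor n/(4N_z(R_0+R_1))\rfloor$. This is positive when $m$ is large. Attach to $z$ a binary tree in which $z$ has one child and there are $n_z$ leaves, all at depth $R_0$. The resulting graph $G_1$ has diameter at most $R_1$.

Next, extend each of these leaves by a \emph{tail} of $R_1$ new vertices forming a path, and call its last vertex a \emph{tip}. The \emph{broom} of $z$ consists of the new vertices of its tree and of their tails. The brooms contain at most $n/2$ vertices in total, and there are $\Omega(n/\log n)$ tips of each type. Put the remaining vertices on a path attached to the top, to obtain an $n$-vertex graph $G$. Only vertices in the copies of $J$ have degree greater than $3$, and their degree is at most $6q$.

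Choose a uniformly random flag $(p,B)$, and let $f$ join a uniformly random tip of $z_p$ to a uniformly random tip of $z_B$. Each tip is an endpoint of $f$ with probability $O(\log n/n)$.

Fix a query $\{x,y\}$. Suppose first that neither $x$ nor $y$ lies on the tail of an endpoint of $f$. Let $x'$ and $y'$ be their nearest vertices in $G_1$. A path from $x$ to $y$ through $f$ has length greater than $d(x,x')+d(y,y')+2R_1$, whereas $d(x,y)\leq d(x,x')+d(y,y')+R_1$. So $f$ is not detected.

By symmetry, it remains to bound the probability that $f$ is detected and $x$ lies on the tail of an endpoint $u$ of $f$. The tip $u$ is determined by $x$, so this endpoint is chosen with probability $O(\log n/n)$. Condition on that event. Let $v$ be the other endpoint, and let $z$ and $z'$ be the terminals of $u$ and $v$. Since $d(x,u)<d(x,v)$, detection requires $d(y,v)\leq d(y,u)-2$ by \eqref{eq:gap}. There are three cases.
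\begin{itemize}[nosep]
\item The vertex $y$ lies in the broom of $z$. Then $d(y,u)\leq d(y,v)$, so $f$ is not detected.
\item The vertex $y$ lies in the broom of $z'$. This has probability at most $\max\{1/\nu,m^{-\ell}\}\leq\eta$.
\item Otherwise $d(y,u)-d(y,v)=d(y_0,z)-d(y_0,z')$, where $y_0$ is the vertex of $G_0$ nearest to $y$. By Lemma~\ref{lem:terminals}, the right-hand side is at least $2$ with probability at most $\eta$.
\end{itemize}
The query therefore detects $f$ with probability $O(\eta\log n/n)=O(m^{2-3e}\log n/n)$.
\end{proof}

\cubicthm*
\begin{proof}
Fix an integer $e>2/\varepsilon$, and let $c$ be given by Proposition~\ref{prop:cubic}. By Lemma~\ref{lem:hidden}, any class that contains $G$ and all the graphs $G+f$ has query complexity $\Omega(nm^{3e-2}/\log n)$. These graphs have the same vertices of degree greater than $3$, with the same degrees.

For the first statement, let $m$ be the largest power of two with $m^c(6m^e)^{\tau-1}\leq n$. The graphs then belong to $\cS(n,\tau,C)$, and $m=\Theta(n^{1/(c+e(\tau-1))})$. Since $3-2/e>3-\varepsilon$, for all sufficiently large $\tau$ we have
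\[
\frac{3e-2}{c+e(\tau-1)}>\frac{3-\varepsilon}{\tau}.
\]
The strict inequality absorbs the factor $\log n$.

For the second statement, let $\alpha_0=e/c$ and let $m$ be the largest power of two with $6m^e\leq\Delta$. Then $m^c\leq n$, and the bound is $\Omega(n\Delta^{3-2/e}/\log n)=\Omega(n\Delta^{3-\varepsilon})$.
\end{proof}

\subsection{Bounds for related models}

\paragraph{Verification and shortest path queries}
In the verification problem, the algorithm receives a candidate graph and has to decide whether it is the hidden graph. A shortest path oracle returns a shortest path of its choice between the two queried vertices. Both settings were studied in \cite{KMZ}, and neither is harder than reconstruction from distance queries.

The proof of Lemma~\ref{lem:hidden} only requires the algorithm to tell $G$ from $G+f$. Moreover, if a query does not detect $f$, then a shortest path in $G$ is also a valid answer in $G+f$. So our lower bounds hold in both settings.

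\begin{corollary}
The bounds of Theorem~\ref{thm:scalefree}, Corollary~\ref{cor:main} and Theorem~\ref{thm:cubic} also hold for verification with distance queries and for reconstruction with shortest path queries.
\end{corollary}

\paragraph{Random scale-free networks}
Fix $2<\tau<3$ and $\gamma>0$. Let $w_i=\gamma(n/i)^{1/(\tau-1)}$ for $1\leq i\leq n$, and let $W=\sum_iw_i=\Theta(n)$. In the Chung--Lu model \cite{CL}, each pair $ij$ is an edge independently with probability $p_{ij}=\min\{1,w_iw_j/W\}$. The vertices with $w_i\geq\sqrt W$ form a clique $Q$. We take the hidden graph to be the component containing $Q$.

\begin{proposition}\label{prop:cl}
With probability $1-o(1)$, the hidden graph has the following properties. The algorithm of Theorem~\ref{thm:upper} makes $O(n^{1+2/\tau})$ queries on it in expectation. Every algorithm that is correct on all connected graphs makes $\Omega(n^{4-\tau})$ queries on it in expectation.
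\end{proposition}
\begin{proof}
By the Chernoff bound, with probability $1-o(1)$ every vertex $i$ has degree at most $2w_i+O(\log n)$. The calculation in Lemma~\ref{lem:powerlaw} then gives $\kappa=O(n^{2/\tau})$, which proves the upper bound.

The clique $Q$ has $\Theta(n^{(3-\tau)/2})$ vertices and total weight $\Theta(n^{(4-\tau)/2})$. For $i>n/2$, let $E_i$ be the event that $i$ has exactly one neighbour and that this neighbour lies in $Q$. We have $\max_jp_{ij}=o(1)$ and $\sum_jp_{ij}=O(1)$, so $\mathbb P(E_i)=\Theta(n^{(4-\tau)/2}/n)$. For distinct $i,j>n/2$,
\[
\mathbb P(E_i\cap E_j)=\frac{\mathbb P(E_i)\mathbb P(E_j)}{1-p_{ij}}=(1+O(1/n))\,\mathbb P(E_i)\mathbb P(E_j).
\]
By Chebyshev's inequality, with probability $1-o(1)$ there are $\Omega(n^{(4-\tau)/2})$ vertices of degree one attached to $Q$.

If $u$ and $v$ are two such vertices, then $|d(x,u)-d(x,v)|\leq1$ for all $x\notin\{u,v\}$. By \eqref{eq:gap}, only the query $\{u,v\}$ detects $uv$. Apply Lemma~\ref{lem:hidden} to a uniformly random pair of these vertices.
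\end{proof}

\section{Open problems}\label{sec:open}

We have determined the query complexity of scale-free networks for $2<\tau<4$, and of every class $\cG(\bD)$ with $\Delta_n\geq3$ and $\kappa(\bD)\geq\sqrt{n\log n}$. The exponent $1+2/\tau$ is correct up to $\tau=4$, and it is wrong for large $\tau$ by Theorem~\ref{thm:cubic}. We do not know where the change occurs.

\begin{problem}
What is the supremum of the values $\tau$ for which $\cS(n,\tau,C)$ can be reconstructed with $n^{1+2/\tau+o(1)}$ queries?
\end{problem}

For trees, randomness does not change the order of the query complexity \cite{BG}. Our algorithm uses randomness only to select the centres in Lemma~\ref{lem:centres}.

\begin{problem}
Is there a deterministic algorithm that reconstructs the graphs in $\cS(n,\tau,C)$ with $O(n^{1+2/\tau})$ queries when $2<\tau<4$?
\end{problem}

Finally, random networks may be easier than the worst case, and Proposition~\ref{prop:cl} leaves a polynomial gap.

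\begin{problem}
What is the typical query complexity of a Chung--Lu graph with $2<\tau<3$? Do $n^{1+o(1)}$ queries suffice for Chung--Lu and preferential attachment graphs with $\tau\geq3$?
\end{problem}

\end{document}
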